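\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\st}{\,:\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}

\begin{document}

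\title{Which Gradient Flows Yield Nonlinear Spectral Decompositions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bungert, Burger, Chambolle, and Novaga proved that if the gradient flow of a one-homogeneous functional decomposes the data into eigenvectors, then it agrees with a variational regularization method and with an inverse scale space flow. We prove the converse: if any two of the three methods agree for all data, the flow generates eigenvectors. The same conclusion holds if the extinction time always equals the dual norm of the datum. The underlying result applies to arbitrary maximal monotone operators, and it shows that the gradient structure and, for operators with a unique zero, the homogeneity are consequences rather than hypotheses.

We then determine all functionals $\int_\Omega\psi(D^\ell u)$, with $\psi$ a semi-norm and $\ell\geq1$, that yield spectral decompositions, in every dimension and on every open set. They are exactly the first-order functionals $\sum_i\int_\Omega|\div(M_iu)|$ whose matrices satisfy Hurwitz--Radon relations. We also give a sharp criterion for $L^1$-type functionals, which covers fractional operators, and we show that nonlinear eigenvectors need not span the ambient space.
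\end{abstract}

\section{Introduction}

Let $J$ be a semi-norm on a subspace of a Hilbert space $\H$. Three common ways of filtering a datum $f\in\H$ with $J$ are the gradient flow, the variational problem, and the inverse scale space flow:
\begin{gather}
\partial_tu(t)=-p(t),\quad p(t)\in\partial J(u(t)),\quad u(0)=f,\tag{GF}\label{GF}\\
v(t)=\operatorname*{arg\,min}_{v\in\H}\ \tfrac12\norm{v-f}^2+tJ(v),\tag{VP}\label{VP}\\
\partial_\tau r(\tau)=f-w(\tau),\quad r(\tau)\in\partial J(w(\tau)),\quad r(0)=0.\tag{ISS}\label{ISS}
\end{gather}
Up to its null-space component, the flow writes $f$ as the integral of the subgradients $p(t)$. One speaks of a \emph{nonlinear spectral decomposition} if these are eigenvectors, that is, $p(t)\in\partial J(p(t))$. This point of view was proposed by Gilboa \cite{Gil} and made rigorous for certain polyhedral semi-norms in \cite{BGMEC}.

The infinite-dimensional theory is due to Bungert, Burger, Chambolle, and Novaga \cite{BBCN}; see \cite{Bur} for a later survey. Their main result is that a spectral decomposition forces the three methods to be equivalent and the increments of $p$ to be orthogonal. They verified the hypothesis for the one-dimensional total variation, for the functionals $\int|\div u|$, $\int|\mathrm{rot}\,u|$ and their sum in the plane, and for the $L^1$- and $L^\infty$-norms. For the first two of these, the equivalence of \eqref{GF} and \eqref{VP} had been found earlier by other means (cf.\ \cite{SWBMW,BCNO}). On the other hand, \eqref{GF} and \eqref{VP} can differ for the isotropic total variation \cite{Jal} and for the total variation on graphs \cite{KSS}. The latter work and \cite{LMM} also give conditions on the datum for equality. The closest result to a converse that we know of is due to Gonz\'alez-Sanz, Nutz, and Riveros Valdevenito \cite{GNR}, who characterize the polytopes whose quadratic regularization paths never leave a face. Two questions thus remain: whether spectral decompositions are the only reason for the equivalence, and whether the known examples are isolated cases of a large class. This paper answers both.

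Our first contribution concerns an arbitrary maximal monotone operator. We show that its resolvents solve the associated evolution equation if and only if its minimal section satisfies the geometric inequality used in \cite{BBCN}. A single identity between resolvents already implies this inequality (Theorem~\ref{thm:semigroup}). Such an operator is automatically a subdifferential, and if its only zero is the origin, it is the subdifferential of a one-homogeneous functional (Theorem~\ref{thm:rigid}). For one-homogeneous functionals we obtain eight equivalent conditions (Theorem~\ref{thm:main}). In particular, each of the consequences of a spectral decomposition named above, when it holds for all data, characterizes spectral decompositions. No compactness or Poincar\'e inequality is needed. The quantifier over all data cannot be dropped, and we also give the exact condition for \eqref{GF} and \eqref{VP} to agree for one datum.

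Our second contribution is a complete classification of the local, translation invariant functionals $\int_\Omega\psi(D^\ell u)$ of vector fields $u:\Omega\subset\R^n\to\R^m$. Such a functional yields spectral decompositions if and only if $\ell=1$ and
\[
\psi(Du)=\sum_{i=1}^k|\div(M_iu)|,\qquad M_iM_j^T+M_jM_i^T=0\quad(i\neq j),
\]
see Theorem~\ref{thm:class}. So the divergence flow is the only building block, and no anisotropy turns the total variation in dimension $n\geq2$ into an example. Along the way we show that for $L^1$-type functionals the relevant property is the $L^\infty$-contractivity of a linear semigroup (Theorem~\ref{thm:L1}). This gives fractional examples and shows that the diagonal dominance condition of \cite{BGMEC} is necessary for matrices of full row rank.

Section~\ref{sec:prelim} fixes notation and recalls the theory of monotone operators. Section~\ref{sec:geo} characterizes resolvent semigroups, and Section~\ref{sec:spec} treats one-homogeneous functionals. The classification is carried out in Section~\ref{sec:class}. In Section~\ref{sec:span} we answer a question from \cite{BBCN} on the completeness of eigenvectors.

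\section{Monotone operators and one-homogeneous functionals}\label{sec:prelim}

All facts in this section are standard; see \cite{Bre,BC} for monotone operators and \cite{BBCN} for one-homogeneous functionals.

\subsection{Resolvents and evolution equations}

Throughout, $\H$ is a real Hilbert space and $\Pi_C$ is the projection onto a closed convex set $C$. For a maximal monotone operator $A$ we let $A^0u$ be the element of least norm in the closed convex set $Au$, and
\[
R_t:=(I+tA)^{-1},\qquad A_t:=(I-R_t)/t,\qquad t>0.
\]
The graph of $A$ is closed. The maps $R_t$ and $I-R_t$ are non-expansive, $A_tf\in AR_tf$, and $R_t(u+tq)=u$ whenever $q\in Au$. The curve $t\mapsto R_tf$ is locally Lipschitz on $(0,\infty)$. As $t\searrow0$ we have $R_tu\to u$ for $u\in\overline{\dom A}$, and $A_tu\to A^0u$ for $u\in\dom A$. If $C:=A^{-1}(0)\neq\emptyset$, then $R_tf\to\Pi_Cf$ as $t\to\infty$.

By monotonicity, the distance between two locally Lipschitz solutions of $u'+Au\ni0$ does not increase. For $u(0)\in\dom A$ there is a Lipschitz solution. Its right derivative exists at every $t\geq0$, equals $-A^0u(t)$, is right-continuous, and has non-increasing norm \cite[Theorem~3.1]{Bre}. If $A$ is a subdifferential, the same holds for $t>0$ whenever $u(0)\in\overline{\dom A}$ \cite[Theorem~3.2]{Bre}.

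\subsection{Absolutely one-homogeneous functionals}

As in \cite{BBCN}, $\calC$ is the class of convex, lower semicontinuous, absolutely one-homogeneous functionals $J:\H\to[0,\infty]$ with $J(0)=0$. Such a $J$ is the support function of the closed, convex, symmetric set $K:=\partial J(0)$, and
\[
\partial J(u)=\{p\in K\st\ip pu=J(u)\},\qquad R_t=I-\Pi_{tK}.
\]
The solution of \eqref{VP} is $v(t)=R_tf$. By an \emph{eigenvector} we mean a vector with $p\in\partial J(p)$. For $p\in K$ this is equivalent to $J(p)\leq\norm p^2$, that is, to $\ip p{p-q}\geq0$ for all $q\in K$. The \emph{dual norm} is
\[
\norm f_*:=\sup\{\ip fu\st J(u)\leq1\}=\inf\{t>0\st f\in tK\}.
\]

We call $J$ \emph{non-degenerate} if $\dom J$ is dense and the null-space $\calN(J)$ is trivial. In general $\H=\calN(J)\oplus\H_0\oplus(\dom J)^\perp$, where $J|_{\H_0}$ is non-degenerate. The resolvents act as the identity on the first summand and as zero on the last, so nothing is lost by restricting to $\H_0$.

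For non-degenerate $J$ and any $f\in\H$, we write $p(t)$ for the minimal element of $\partial J(u(t))$ in \eqref{GF}. In the sense of right derivatives,
\begin{equation}\label{eq:diss}
\frac{\d}{\d t}J(u(t))=-\norm{p(t)}^2,\qquad\frac{\d}{\d t}\frac12\norm{u(t)}^2=-J(u(t)),\qquad t>0.
\end{equation}
Hence $\norm{u(t)}\leq\norm f$ and $J(u(t))\leq\norm f^2/(2t)$, and $p(t)\to0$ as $t\to\infty$. The extinction time is $T^*(f):=\inf\{t>0\st u(t)=0\}\in[0,\infty]$.

Finally, let $N(y):=\{w\st y\in\partial J(w)\}$ be the normal cone of $K$ at $y$. Then \eqref{ISS} is the evolution equation of the maximal monotone operator $N(\cdot)-f$. It has a unique Lipschitz solution $r$, whose right derivative at every $\tau\geq0$ is
\begin{equation}\label{eq:issder}
r'(\tau)=f-\Pi_{N(r(\tau))}f.
\end{equation}

\section{Geometric characterization of resolvent semigroups}\label{sec:geo}

In this section $A$ is any maximal monotone operator. We extend the geometric condition of \cite{BBCN} to this setting.

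\begin{definition}
The operator $A$ is \emph{spectral} if
\begin{equation}\tag{S}\label{S}
\ip{A^0u}{A^0u-q}\geq0\qquad\forall u\in\dom A,\ \forall q\in\ran A.
\end{equation}
A functional $J\in\calC$, or its set $K$, is \emph{spectral} if $\partial J$ is.
\end{definition}

Thus $J$ is spectral if and only if all subgradients of minimal norm are eigenvectors. Since $\ip{A^0u}{q-A^0u}\geq0$ for $q\in Au$, condition \eqref{S} implies
\begin{equation}\label{eq:minsub}
\ip{A^0u}{q}=\norm{A^0u}^2\qquad\forall q\in Au,
\end{equation}
which is the condition (MINSUB) of \cite{BGMEC}.

\begin{thm}[Resolvent semigroups]\label{thm:semigroup}
The following statements are equivalent:
\begin{enumerate}
\item $A$ is spectral.
\item For every $f\in\H$, the curve $v(t)=R_tf$ satisfies $v'(t)+Av(t)\ni0$ for a.e.\ $t>0$.
\item $R_aR_b=R_{a+b}$ for all $a,b>0$.
\item $R_aR_b=R_{a+b}$ for one pair $a,b>0$.
\item $Au\subset AR_tu$ for all $u\in\dom A$ and $t>0$.
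\end{enumerate}
In this case $v'(t)=-A^0v(t)$ for a.e.\ $t>0$.
\end{thm}

\begin{proof}
$1\Rightarrow2$: Put $q(t):=A_tf\in Av(t)$. Fix a point $t$ at which $v$, and hence $q$, is differentiable, and let $p:=A^0v(t)$. By \eqref{S} and \eqref{eq:minsub}, the function $s\mapsto\ip p{q(s)}$ is maximal at $s=t$. By monotonicity, $s\mapsto\ip{v(s)-v(t)}{q(s)-p}$ is minimal at $s=t$, and $\ip{v(s)-v(t)}{q(s)-q(t)}\geq0$. At time $t$ we therefore have
\[
\ip p{q'}=0,\qquad\ip{v'}{q-p}=0,\qquad\ip{v'}{q'}\geq0,\qquad\ip p{q-p}=0.
\]
Differentiating $v+tq=f$ gives $v'=-q-tq'$, so that
\[
\norm{v'+p}^2=\ip{v'+p}{p-q-tq'}=-t\ip{v'}{q'}\leq0.
\]

$2\Rightarrow3$: The curves $t\mapsto R_{t+b}f$ and $t\mapsto R_tR_bf$ solve the same evolution equation, and both tend to $R_bf$ as $t\searrow0$.

$3\Rightarrow4$ is trivial.

$4\Rightarrow1$: Let $p=A^0u$ and $f:=u+(a+b)p$, so that $R_{a+b}f=u$. For $v:=R_bf$ we have $R_av=u$, whence
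\[
q:=\frac{f-v}b\in Av,\qquad\tilde q:=\frac{v-u}a\in Au,\qquad(a+b)p=bq+a\tilde q.
\]
Monotonicity gives $\ip{q-\tilde q}{\tilde q}\geq0$, so $\ip{p-\tilde q}{\tilde q}\geq0$ and $\norm{\tilde q}\leq\norm p$. Thus $\tilde q=p=q$, which means $p\in A(u+ap)$. Every $\zeta\in A(u+ap)$ satisfies $\ip{\zeta-p}p\geq0$ by monotonicity, so $p=A^0(u+ap)$. Iterating, we find $p\in A(u+jap)$ for all $j\in\mathbb N$. For $\zeta\in Ay$ this yields $\ip{p-\zeta}{u+jap-y}\geq0$. Dividing by $j$ and letting $j\to\infty$ proves \eqref{S}.

$3\Rightarrow5$: For $q\in Au$ we have $R_{t+s}(u+sq)=R_tu$, so $(u+sq-R_tu)/(t+s)\in AR_tu$. Let $s\to\infty$.

$5\Rightarrow3$: Let $u=R_bf$. Then $f=R_au+aA_au+bA_bf$, and both $A_au$ and $A_bf$ lie in the convex set $AR_au$. Hence $R_{a+b}f=R_au$.
\end{proof}

For subdifferentials, the last implication is an instance of Yu's criterion for decomposing proximal maps \cite{Yu}. Next we show that spectral operators are very rigid.

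\begin{thm}[Rigidity]\label{thm:rigid}
Let $A$ be spectral, and let $J$ be the support function of $\ran A$. Then $A=\partial\Phi$ for a proper, convex, lower semicontinuous functional $\Phi$. If $C:=A^{-1}(0)\neq\emptyset$, then
\begin{equation}\label{eq:dist}
\Phi(u)=\min\Phi+\min_{c\in C}J(u-c)\qquad\forall u\in\dom A.
\end{equation}
If $C=\{0\}$, then $A=\partial J$.
\end{thm}

\begin{proof}
Let $q\in Au$ and $\zeta\in\ran A$. By Theorem~\ref{thm:semigroup} we have $u-R_tu=\int_0^tA^0R_su\d s$ and $q\in AR_su$. So \eqref{S} and \eqref{eq:minsub} give
\begin{equation}\label{eq:key}
\ip{u-R_tu}{q-\zeta}\geq0.
\end{equation}
Now take $q_i\in Au_i$ for $i\in\mathbb Z/N\mathbb Z$, and put $v_i:=R_tu_i$. Using first \eqref{eq:key} and then monotonicity, with $q_i\in Av_i$ and $A_tu_{i+1}\in Av_{i+1}$, we obtain
\begin{align*}
\sum_i\ip{q_i}{u_i-u_{i+1}}&=\sum_i\ip{q_i-q_{i-1}}{u_i}\geq\sum_i\ip{q_i-q_{i-1}}{v_i}=\sum_i\ip{q_i}{v_i-v_{i+1}}\\
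&\geq\sum_i\ip{A_tu_{i+1}-A_tu_1}{v_i-v_{i+1}}\geq-\frac1t\sum_i\norm{u_{i+1}-u_1}\norm{u_i-u_{i+1}}.
\end{align*}
Letting $t\to\infty$ shows that $A$ is cyclically monotone. By Rockafellar's theorem \cite{Roc}, a maximal monotone operator with this property is a subdifferential.

If $C\neq\emptyset$, we let $t\to\infty$ in \eqref{eq:key} and in $q\in AR_tu$. This gives $q\in\partial J(u-\Pi_Cu)$ and $q\in A\Pi_Cu$. Since $q$ is a subgradient of $\Phi$ at both $u$ and $\Pi_Cu$,
\[
\Phi(u)-\min\Phi=\ip q{u-\Pi_Cu}=J(u-\Pi_Cu).
\]
For any $c\in C$ we have $\Phi(u)-\min\Phi\leq\ip q{u-c}\leq J(u-c)$, and \eqref{eq:dist} follows. If $C=\{0\}$, we have shown that $A\subset\partial J$, and equality holds by maximality.
\end{proof}

We close the section with a stability property. It is immediate from \eqref{S} that $K$ is spectral if and only if $cUK$ is, where $c>0$ and $U$ is a linear isometry into a Hilbert space. Limits in the sense of Mosco \cite{Mos} behave as follows.

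\begin{lemma}\label{lem:mosco}
Let $K_j$ and $K$ be non-empty, closed, convex, and symmetric, and let all $K_j$ be spectral. Suppose that every point of a dense subset of $K$ is a strong limit of points $q_j\in K_j$, and that all weak cluster points of sequences $q_j\in K_j$ lie in $K$. Then $K$ is spectral.
\end{lemma}

\begin{proof}
The first assumption gives $\limsup_j\norm{f-\Pi_{tK_j}f}\leq\norm{f-\Pi_{tK}f}$. By the second one, $\Pi_{tK_j}f\to\Pi_{tK}f$ weakly, and then also strongly. So the resolvents converge pointwise. As they are non-expansive, statement 3 of Theorem~\ref{thm:semigroup} passes to the limit.
\end{proof}

\section{Characterization of spectral decompositions}\label{sec:spec}

In this section $J\in\calC$ is non-degenerate, and $(u,p)$, $v$, and $r$ denote the solutions of \eqref{GF}, \eqref{VP}, and \eqref{ISS} with datum $f$. We set
\[
\bar p(t):=\frac{f-u(t)}t\in K,\qquad q(t):=\frac{f-v(t)}t=\Pi_K(f/t)\in\partial J(v(t)).
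\]

\subsection{Orthogonality for a single datum}

We begin with a quantitative form of the equivalence of \eqref{GF} and \eqref{VP} which needs no hypothesis. The criterion in it is an infinitesimal version of a condition given in \cite{KSS} for graphs, and the computation refines the one in \cite[Section~4]{BBCN}.

\begin{prop}\label{prop:single}
Let $f\in\H$ and $D(t):=tJ(u(t))-\ip{f-u(t)}{u(t)}$. Then
\begin{equation}\label{eq:quant}
\norm{u(t)-v(t)}^2\leq D(t)\leq\int_0^ts\big(J(p(s))-\norm{p(s)}^2\big)\d s.
\end{equation}
Moreover, $u(t)=v(t)$ for all $t>0$ if and only if
\begin{equation}\tag{O}\label{O}
\ip{p(t)}{p(s)-p(t)}=0\qquad\forall\,0<s\leq t.
\end{equation}
In this case $p(s)\in\partial J(u(t))$ for all $0<s\leq t$.
\end{prop}

\begin{proof}
From $u-v=t(q-\bar p)$ we get
\[
\norm{u-v}^2=t\ip{q-\bar p}u+t\ip{\bar p-q}v\leq t\big(J(u)-\ip{\bar p}u\big)=D.
\]
By \eqref{eq:diss}, for $0<s\leq t$,
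\[
g(s,t):=J(u(t))-\ip{p(s)}{u(t)}=\int_s^t\ip{p(s)-p(\sigma)}{p(\sigma)}\d\sigma.
\]
We have $g\geq0$ and $D(t)=\int_0^tg(s,t)\d s$. The bound $\ip{p(s)}{p(\sigma)}\leq J(p(\sigma))$ now yields \eqref{eq:quant}. If \eqref{O} holds, then $g=0$, so $D=0$ and $u=v$. Conversely, if $u=v$, then $\bar p(t)\in\partial J(u(t))$ and $D=0$. Hence $g=0$, because $p$ is right-continuous, and taking the right derivative in $t$ gives \eqref{O}. The last claim restates $g=0$.
\end{proof}

\begin{example}\label{ex:single}
For a single datum the three methods may agree without a spectral decomposition. Let $J(u)=\max\{|u_1|,|2u_1+u_2|\}$ on $\R^2$ and $f=(2,-3)$. Then $p(t)=(1,0)$ for $t<1$, $p(t)=\frac1{10}(1,-3)$ for $1\leq t<11$, and $p(t)=0$ afterwards. Condition \eqref{O} holds, and $r(1/t)=\bar p(t)$ solves \eqref{ISS} with $w(1/t)=u(t)+tp(t)$. However, $\partial J((1,0))=\{(2,1)\}$, so no positive multiple of $(1,0)$ is an eigenvector.
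\end{example}

\subsection{Equivalence of the three methods, extinction time, and duality}

The following theorem shows that this cannot happen for all data at once. That statement 1 implies 2--6 is the result of \cite{BBCN}, and we include the short arguments for completeness.

\begin{thm}[Characterization of spectral decompositions]\label{thm:main}
For non-degenerate $J\in\calC$ the following statements are equivalent, where 1--7 are required for every $f\in\H$.
\begin{enumerate}
\item $p(t)$ is an eigenvector for all $t>0$.
\item \eqref{GF} and \eqref{VP} agree: $u(t)=v(t)$ for all $t>0$.
\item \eqref{VP} and \eqref{ISS} agree: $r(1/t)=q(t)$ for all $t>0$.
\item \eqref{GF} and \eqref{ISS} agree: $r(1/t)=\bar p(t)$ for all $t>0$.
\item $\ip{p(t_1)-p(s_1)}{p(t_2)-p(s_2)}=0$ for all $0<s_1\leq t_1\leq s_2\leq t_2$.
\item $T^*(f)=\norm f_*$.
\item $J(f)=J(v(t))+J(f-v(t))$ for all $t>0$.
\item The dual norm $\norm\cdot_*$ is spectral.
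\end{enumerate}
They hold if and only if $J$ is spectral.
\end{thm}

\begin{proof}
Clearly 1 holds if $J$ is spectral. Conversely, for $f\in\dom\partial J$ the minimal element of $\partial J(f)$ is $\lim_{t\searrow0}p(t)$, and the set of eigenvectors is closed. So 1 means that $J$ is spectral.

$1\Leftrightarrow2\Leftrightarrow5$: The first equivalence follows from Theorem~\ref{thm:semigroup}. Since $p(t)\to0$ as $t\to\infty$, statement 5 is equivalent to \eqref{O}, and Proposition~\ref{prop:single} applies.

$1\Rightarrow3,4$: The function $\tilde r(\tau):=\Pi_K(\tau f)$ is Lipschitz with $\tilde r(0)=0$. Since $\tilde r(\tau)=\tau(f-v(1/\tau))$, for a.e.\ $t=1/\tau$ we have
\begin{equation}\label{eq:reparam}
f-\tilde r'(\tau)=v(t)-tv'(t).
\end{equation}
By 2, the right-hand side is $v(t)+tp(t)$. By \eqref{eq:minsub} we have $\ip{q(t)}{p(t)}=\norm{p(t)}^2=J(p(t))$, so both $v(t)$ and $p(t)$ lie in the cone $N(q(t))$. Thus $\tilde r$ solves \eqref{ISS}, and $r(1/t)=q(t)=\bar p(t)$.

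$4\Rightarrow2$: For a.e.\ $t=1/\tau$ we have $w(\tau)=u(t)+tp(t)$ and $r'(\tau)=t(\bar p(t)-p(t))$. The function $\sigma\mapsto\ip{w(\tau)}{r(\sigma)}$ is maximal at $\sigma=\tau$, so $\ip{w(\tau)}{r'(\tau)}=0$. By \eqref{eq:diss} we have $D=t\ip{p-\bar p}u$ and $D'=t\ip{\bar p-p}p$. Hence
\[
0=\ip{u+tp}{\bar p-p}=D'-D/t,
\]
and $D(t)/t$ is constant. It tends to zero as $t\to\infty$, since $J(u(t))\to0$ and $u$ is bounded. So $D=0$, and \eqref{eq:quant} gives $u=v$.

$3\Rightarrow7$: We first claim that
\begin{equation}\label{eq:cone}
y-\Pi_{N(y)}y\perp N(y)\qquad\forall y\in K.
\end{equation}
Let $\zeta\in N(y)$ and $\eps>0$, and consider the datum $f=y+\eps\zeta$. Then $r(\tau)=\Pi_K(\tau f)$ and $r(1)=y$, so
\[
\ip\zeta{r(\tau)-y}\leq0\leq\ip{\tau f-r(\tau)}{r(\tau)-y}.
\]
Divide by $\tau-1$ and let $\tau\searrow1$. The right derivative $r'(1)$ is then seen to be orthogonal to $\zeta$. By \eqref{eq:issder} this says $\ip{y+\eps\zeta-\Pi_{N(y)}(y+\eps\zeta)}\zeta=0$, and $\eps\searrow0$ proves \eqref{eq:cone}. Consequently, $\Pi_{N(y)}(y+\zeta)=\Pi_{N(y)}y+\zeta$ for all $\zeta\in N(y)$.

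Now let $f$ be arbitrary and put $\pi(t):=\Pi_{N(q(t))}q(t)$. Since $f=tq(t)+v(t)$ with $v(t)\in N(q(t))$, we get $\Pi_{N(q(t))}f=t\pi(t)+v(t)$. Comparing \eqref{eq:issder} with \eqref{eq:reparam} shows that $v'=-\pi$ a.e. The function $J(v)=\ip qv$ is locally Lipschitz, and $s\mapsto J(v(s))-\ip{q(t)}{v(s)}$ is minimal at $s=t$. Therefore
\[
\frac{\d}{\d t}J(v)=\ip q{v'}=-\ip q\pi=-J(\pi)\qquad\text{a.e.}
\]
For $0<\delta<t$, Jensen's inequality gives
\[
J(v(\delta)-v(t))\leq\int_\delta^tJ(\pi(s))\d s=J(v(\delta))-J(v(t))\leq J(f)-J(v(t)).
\]
Letting $\delta\searrow0$ yields $J(f-v(t))+J(v(t))\leq J(f)$. The reverse inequality is the triangle inequality.

$7\Rightarrow1$: Let $f\in\dom\partial J$, and let $p_0$ be the minimal element of $\partial J(f)$. Then
\[
tJ(q(t))=J(f)-J(v(t))\leq\ip{p_0}{f-v(t)}=t\ip{p_0}{q(t)}.
\]
As $t\searrow0$ we have $q(t)\to p_0$, so $J(p_0)\leq\norm{p_0}^2$ by lower semicontinuity.

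$2\Rightarrow6$: We have $v(t)=0$ if and only if $f\in tK$.

$6\Rightarrow1$: Let $z\in\dom\partial J\setminus\{0\}$, and take as datum $f$ the minimal element of $\partial J(z)$. Then $\norm f_*=1$, so $u(1)=0$. From $\int_0^1\ip{p(s)}z\d s=\ip fz=J(z)$ we infer that $p(s)\in\partial J(z)$ for a.e.\ $s\in(0,1)$. In particular $\norm{p(s)}\geq\norm f$, and \eqref{eq:diss} gives
\[
\frac12\norm f^2=\int_0^1J(u(t))\d t=\int_0^1s\norm{p(s)}^2\d s\geq\frac12\norm f^2.
\]
So $p(s)=f$ for a.e.\ $s\in(0,1)$. This means $u(s)=(1-s)f$ and $f\in\partial J(f)$.

$1\Leftrightarrow8$: The dual norm belongs to $\calC$, is non-degenerate, and has dual norm $J$. It therefore suffices to prove $1\Rightarrow8$. Let $z$ be the minimal subgradient of $\norm\cdot_*$ at some $y\neq0$, and let $t:=\norm y_*$. Then $J(z)=1$ and $y/t\in\partial J(z)$. For the datum $f:=z+y$ we thus have $u(t)=v(t)=z$. By \eqref{O},
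\[
\norm{p(s)-p(s')}^2=\norm{p(s)}^2-\norm{p(s')}^2,\qquad0<s\leq s',
\]
so the strong limit $\pi:=\lim_{s\nearrow t}p(s)$ exists. It is an eigenvector, and it lies in $\partial J(z)$ by Proposition~\ref{prop:single}. Hence $\ip\pi z=1$. Moreover, \eqref{O} gives $\ip{p(s)}\pi=\norm\pi^2$ for $s<t$, and integration yields $\ip y\pi=t\norm\pi^2$.

The vector $e:=\pi/\norm\pi^2$ thus satisfies $J(e)=1$ and $\ip ey=\norm y_*$, so it is a subgradient of $\norm\cdot_*$ at $y$. Since $\norm e=1/\norm\pi\leq\norm z$, we have $z=e$. Finally, $\pi\in K$ gives $\norm z_*\leq1/\norm\pi^2=\norm z^2$, so $z$ is an eigenvector of the dual norm.
\end{proof}

\begin{rem}\label{rem:add}
By the splitting in Section~\ref{sec:prelim}, statement 7 holds for every spectral $J\in\calC$ and $f\in\dom J$, whether or not $J$ is degenerate. It is the source of all obstructions in the next section.
\end{rem}

\begin{rem}
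Individual eigenvectors are known to be preserved under duality (cf.\ \cite{BK,TZ,Bur}). Statement 8 says that the property of decomposing all data is preserved as well. Thus every non-degenerate example has a dual one, as the $L^1$- and $L^\infty$-flows of \cite{BBCN} illustrate.
\end{rem}

\section{Classification of flows that yield a spectral decomposition}\label{sec:class}

We first treat $L^1$-norms of scalar quantities. We then turn to arbitrary norms of derivatives, first on the line and then in any dimension.

\subsection{$L^1$-type flows}

Let $X$ be a locally compact separable metric space with a Radon measure $\nu$ of full support. Let $G:V\subset L^2(\nu)\to\H$ be a closed linear operator. We assume that $V_c:=V\cap C_c(X)$ is dense in $V$ for the graph norm and dense in $C_0(X)$ for the uniform norm. Define
\begin{equation}\label{eq:L1}
J(u):=\sup\{\ip u{Gz}\st z\in V_c,\ |z|\leq1\}.
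\end{equation}
Then $J(u)<\infty$ if and only if there is a finite measure $\mu_u$ with $\ip u{Gz}=\int z\d\mu_u$ for all $z\in V_c$, and in that case $J(u)=|\mu_u|(X)$. Formally, $J(u)=\norm{G^*u}_{L^1}$.

With $\T z:=\max\{-1,\min\{z,1\}\}$, consider the condition
\begin{equation}\tag{T}\label{T}
\T z\in V\quad\text{and}\quad\norm{G\T z}\leq\norm{Gz}\qquad\forall z\in V.
\end{equation}
Let $L:=G^*G$. By a criterion of Beurling--Deny type (cf.\ \cite[Chapter~IV]{Bre} and \cite[Chapter~2]{Ouh}), \eqref{T} is equivalent to the $L^\infty$-contractivity of $e^{-tL}$ for all $t>0$, and also to that of $(I+\lambda L)^{-1}$ for all $\lambda>0$.

\begin{thm}[$L^1$-type flows]\label{thm:L1}
Let $J$ be given by \eqref{eq:L1}.
\begin{enumerate}
\item If \eqref{T} holds, then $J$ is spectral.
\item If $J$ is spectral, $\nu(X)<\infty$, and $\norm z_{L^2}\leq C\norm{Gz}$ on $V$, then \eqref{T} holds.
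\end{enumerate}
\end{thm}

\begin{proof}
Ad 1.: The set $K$ is the closure of $\{Gz\st z\in V_c,\ |z|\leq1\}$. It contains $Gz$ for every $z\in V$ with $|z|\leq1$. Indeed, if $z_j\in V_c$ tends to $z$ in the graph norm, then $\T z_j\in V_c$ tends to $z$ in $L^2$, and $G\T z_j\rightharpoonup Gz$ by \eqref{T} and the closedness of $G$.

Assume first that $\norm z_{L^2}\leq C\norm{Gz}$ on $V$. Then $K=\{Gz\st z\in V,\ |z|\leq1\}$, because this set is closed. Let $p=Gz$ be the minimal element of $\partial J(u)$ and let $Gy\in K$, where $|z|,|y|\leq1$. For $0<\eps\leq1$ put $z_\eps:=\T(z+\eps(z-y))$. From $-(1-z)\leq z-y\leq1+z$ we get
\[
z-\eps(1-z)\leq z_\eps\leq z+\eps(1+z),
\]
and hence $|2z-z_\eps|\leq1$. So $p$ is the midpoint of the two points $Gz_\eps$ and $G(2z-z_\eps)$ of $K$, which forces $Gz_\eps\in\partial J(u)$. Minimality and \eqref{T} give
\[
\norm p\leq\norm{Gz_\eps}\leq\norm{p+\eps(p-Gy)}.
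\]
Letting $\eps\searrow0$ yields $\ip p{p-Gy}\geq0$, which is \eqref{S}.

In general, apply this to $G_\delta z:=(Gz,\delta z)\in\H\times L^2(\nu)$ for $\delta>0$. The second components of the corresponding sets $K_\delta$ are pointwise bounded by $\delta$. So $K_\delta\to K\times\{0\}$ in the sense of Lemma~\ref{lem:mosco} as $\delta\searrow0$, and $K$ is spectral.

Ad 2.: Let $g\in L^2(\nu)$, $\lambda>0$, and $w:=(I+\lambda L)^{-1}g$. The operator $L$ is invertible, and $f:=GL^{-1}w$ satisfies $\ip f{Gy}=\int wy\d\nu$ for $y\in V$. Hence $\mu_f=w\nu$ and $J(f)=\norm w_{L^1}<\infty$. Let $v:=R_tf$. Since $\{Gz\st z\in V,\ |z|\leq1\}$ is closed, we can write $f-v=tGz$ with $z\in V$ and $|z|\leq1$.

By Remark~\ref{rem:add}, the total variations of $\mu_v$ and $\mu_{f-v}$ add up to that of their sum. Therefore $\mu_{f-v}=\theta w\nu$ for some function $0\leq\theta\leq1$. Thus $t\ip{Gz}{Gy}=\int\theta wy\d\nu$ for $y\in V_c$, and by density for $y\in V$. Taking $y=w$ shows $\ip{Gz}{Gw}\geq0$. Consequently,
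\[
J(v)=\ip{Gz}v\leq\ip{Gz}f\leq\int zw\d\nu+\lambda\ip{Gz}{Gw}=\int zg\d\nu\leq\norm g_{L^1}.
\]
Letting $t\searrow0$ gives $\norm w_{L^1}=J(f)\leq\norm g_{L^1}$. Being self-adjoint, $(I+\lambda L)^{-1}$ is then an $L^\infty$-contraction.
\end{proof}

For a symmetric matrix $L$, the semigroup $e^{-tL}$ is $\ell^\infty$-contractive exactly when $L_{ii}\geq\sum_{j\neq i}|L_{ij}|$ for all $i$. So the sufficient condition of \cite{BGMEC} is sharp:

\begin{cor}
If a matrix $M$ has full row rank, then $J(u)=\norm{Mu}_1$ is spectral if and only if $MM^T$ is diagonally dominant.
\end{cor}

\begin{example}[Divergence flows]\label{ex:div}
Let $\Omega\subset\R^n$ be open and $M\in\R^{n\times m}$. Let $G$ be the closure of $z\mapsto-M^T\nabla z$ on $C_c^\infty(\Omega)$, with values in $L^2(\Omega,\R^m)$. The chain rule gives \eqref{T} for $z\in C_c^\infty(\Omega)$, and it extends to $V$ because $G$ is closed. By mollification, $V_c$ may be replaced by $C_c^\infty(\Omega)$ in \eqref{eq:L1}. Hence $\int_\Omega|\div(Mu)|$ is spectral. For $M=I$ this recovers the divergence flow of \cite{BBCN}.
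\end{example}

\begin{example}[Fractional flows]
Let $\Omega\subset\R^n$ be open and bounded and $s>0$. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and let $G=(-\Delta)^{s/2}:V\to L^2(\R^n)$. Then $J(u)=\int_\Omega|(-\Delta)^{s/2}u|$ is spectral if and only if $s\leq1$.

Indeed, for $s<1$ truncation decreases the Gagliardo semi-norm, and for $s=1$ it decreases the Dirichlet energy. If \eqref{T} held for some $s>1$, it would hold on all of $H^s(\R^n)$ by translation, dilation, and density. The kernel of $\exp(-(-\Delta)^s)$ would then have integral one and $L^1$-norm at most one, so it would be a probability density. This is impossible, because its Fourier transform is $1-o(|\xi|^2)$ at the origin, which forces zero variance.
\end{example}

\subsection{Vectorial flows in one dimension}

We now fix the setting of the classification. Let $\Omega\subset\R^n$ be open and non-empty, let $\ell\geq1$, and let $\psi\not\equiv0$ be a semi-norm on the space of $\ell$-th derivatives of maps into $\R^m$. Factoring out the kernel of $\psi$, we can write
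\[
\psi(D^\ell u)=\varphi(Pu),\qquad P=\sum_{|\alpha|=\ell}P_\alpha\partial^\alpha,\qquad P_\alpha\in\R^{k\times m},
\]
where $\varphi$ is a norm on $\R^k$ and the ranges of the $P_\alpha$ together span $\R^k$. Let $B\subset\R^k$ be the dual unit ball of $\varphi$, let $P(\xi):=\sum_\alpha P_\alpha\xi^\alpha$, and let $P^*$ be the formal adjoint of $P$. On $\H=L^2(\Omega,\R^m)$ we define
\begin{equation}\label{eq:local}
J(u)=\int_\Omega\varphi(Pu):=\sup\Big\{\int_\Omega u\cdot P^*z\d x\st z\in C_c^\infty(\Omega,B)\Big\}.
\end{equation}
This is the total variation of the measure $Pu$ with respect to $\varphi$, and $K$ is the closure of $P^*C_c^\infty(\Omega,B)$.

If $J$ is spectral and $f\in\dom J$, Remark~\ref{rem:add} shows that the variation measures of $PR_tf$ and $P(f-R_tf)$ add up to that of $Pf$. In particular,
\begin{equation}\label{eq:supp}
\supp(PR_tf)\subset\supp(Pf).
\end{equation}

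By a \emph{box} we mean a set $\{\sum_ic_ib_i\st|c_i|\leq1\}$ with an orthogonal basis $(b_i)$.

\begin{lemma}\label{lem:1d}
Let $J(u)=\int_\R\varphi(u^{(\ell)})$ on $L^2(\R,\R^k)$ be spectral. Then $\ell=1$ and $B$ is a box.
\end{lemma}

\begin{proof}
Suppose that $\ell\geq2$. Let $f$ be a non-zero vector times the $\ell$-fold convolution of $1_{[0,1]}$, so that $f^{(\ell)}$ is a non-zero measure on $\{0,\dots,\ell\}$. By \eqref{eq:supp}, $y:=f-R_1f\in K$ satisfies $y^{(\ell)}=\sum_{i=0}^\ell a_i\delta_i$. Outside $[0,\ell]$ the function $y$ is polynomial and square integrable, so it vanishes there. Let $\chi\in C_c^\infty(\R,\R^k)$ be constant near the origin. For large $\rho$,
\[
\chi(0)\cdot\int y\d x=\ip y{\chi(\cdot/\rho)}\leq J(\chi(\cdot/\rho))=\rho^{1-\ell}J(\chi)\longrightarrow0,
\]
and hence $\int y\d x=0$. Testing $y^{(\ell)}$ with monomials now gives $\sum_ia_ii^j=0$ for $j=0,\dots,\ell$. So all $a_i$ vanish and $y=0$. This means $0\in\partial J(f)$, contradicting $J(f)>0$.

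So $\ell=1$. By cut-off and mollification in one direction, and by the Arzel\`a--Ascoli theorem in the other,
\[
K=\{-z'\st z\in H^1_{\mathrm{loc}}(\R,B),\ z'\in L^2\}.
\]
Let $b$ be an exposed point of $B$ and $F$ an exposed face, say $\{b\}=\partial\varphi(e)$ and $F=\partial\varphi(a)$. Take the step function $f\in L^2$ with $f'=-(e+a)\delta_{-1}+e\delta_0+a\delta_1$. An element $-z'$ of $K$ lies in $\partial J(f)$ if and only if
\[
z(-1)\in\partial\varphi(-e-a),\qquad z(0)=b,\qquad z(1)\in F.
\]
For the subgradient of minimal norm, $z$ is therefore affine on $[0,1]$ and equal to $b_F:=\Pi_Fb$ on $[1,\infty)$. Given $c\in B$, we test \eqref{S} with $-\tilde z'$, where $\tilde z=z$ on $(-\infty,0]$, $\tilde z$ is affine on $[0,1]$, and $\tilde z=c$ on $[1,\infty)$. This gives
\begin{equation}\label{eq:acute}
(b_F-b)\cdot(b_F-c)\geq0\qquad\forall c\in B.
\end{equation}

Apply this to two distinct exposed points $b,b'$, in both orders. It shows that $B$ lies between the hyperplanes through $b$ and $b'$ orthogonal to $b-b'$, as for the sets without obtuse angles studied in \cite{DG}. So $|b-b'|$ is at least twice the inradius of $B$, and there are only finitely many exposed points. A convex body is the closed convex hull of its exposed points, hence $B$ is a polytope.

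Now let $F=h\omega+F_0$ be a facet, where $\omega$ is its outer unit normal, $h>0$, and $F_0\subset\omega^\perp$. For $c\in F$, the inequality opposite to \eqref{eq:acute} holds by the definition of $b_F$. So $b_F$ is the projection of $b$ onto the affine hull of $F$. As this holds for all vertices $b$, we obtain $B\subset F_0+[-h,h]\omega$. Since $-F\subset B$, it follows that $F_0=-F_0$, and then $B=F_0+[-h,h]\omega$ by convexity. Every facet normal is thus parallel or orthogonal to $\omega$. Since $F$ was arbitrary, $B$ is a box.
\end{proof}

\subsection{Flows of constant coefficient operators}

The next lemma excludes overdetermined operators such as the gradient. Its proof uses oscillating test functions in the spirit of compensated compactness \cite{Mur}.

\begin{lemma}\label{lem:onto}
If \eqref{eq:local} is spectral for $\Omega=\R^n$, then $P(\xi)$ is surjective for all $\xi$ in an open dense subset of $\R^n$.
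\end{lemma}

\begin{proof}
Otherwise all $k\times k$ minors of $P(\xi)$ vanish identically, and $P(\xi)^T$ has a non-trivial kernel over the field of rational functions. Clearing denominators and taking a homogeneous part, we find a polynomial map $Q\not\equiv0$ into $\R^k$, homogeneous of some degree $d$, with $P(\xi)^TQ(\xi)\equiv0$. Choose a unit vector $\xi_0$ at which the rank of $P$ is maximal and $w:=Q(\xi_0)\neq0$.

Let $g$ be smooth and $2\pi$-periodic, with mean one and $g=0$ on $[\pi,2\pi]$. For $f\in C_c^\infty(\R^n,\R^m)$ and $t>0$ put
\[
f_j(x):=g(j\xi_0\cdot x)f(x),\qquad v_j:=R_tf_j,\qquad v:=R_tf.
\]
Both $\norm{v_j}\leq\norm{f_j}$ and $J(v_j)\leq\norm{f_j}^2/(2t)$ are bounded.

We claim that $Pv_j\to Pv$ in distributions. Let $y_j$ be the projection of $v_j-v$ onto $\calN(J)^\perp$, so that $Py_j=Pv_j-Pv$. The vector $(f_j-v_j)-(f-v)$ lies in $\calN(J)^\perp$, and monotonicity of $\partial J$ gives
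\begin{equation}\label{eq:firm}
\norm{y_j}^2\leq\ip{f_j-f}{y_j}.
\end{equation}
The Fourier transform satisfies $\hat y_j(\xi)\in(\ker P(\xi))^\perp$ a.e., and $|P(\xi)\hat y_j(\xi)|\leq C$ because the measures $Py_j$ are bounded. The rank of $P$ is constant on a conic neighbourhood of $\pm\xi_0$. On a smaller such neighbourhood we therefore have $|\hat y_j(\xi)|\leq C|\xi|^{-\ell}$.

Expand $f_j-f=\sum_{l\neq0}g_le^{\mathrm ijl\xi_0\cdot x}f$ with $\sum_l|g_l|<\infty$. Fix $l\neq0$ and $\rho>0$. For large $j$, Plancherel's theorem gives
\[
\big|\ip{e^{\mathrm ijl\xi_0\cdot x}f}{y_j}\big|\leq C(j|l|-\rho)^{-\ell}\norm{\hat f}_{L^1}+C\norm{\hat f}_{L^2(\{|\xi|>\rho\})}.
\]
Letting first $j$ and then $\rho$ tend to infinity, we see that each term tends to zero. By dominated convergence and \eqref{eq:firm}, $y_j\to0$, which proves the claim.

Next, choose a smooth $2\pi$-periodic function $h$ with $h^{(d)}=1$ on $[0,\pi]$. For $\eta\in C_c^\infty(\R^n)$ let
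\[
\zeta_j:=j^{-d}Q(\partial)\big[\eta(x)h(j\xi_0\cdot x)\big]=\eta(x)h^{(d)}(j\xi_0\cdot x)\,w+O(1/j),
\]
where the error is uniform in $x$. Then $P^*\zeta_j=0$. By \eqref{eq:supp}, we have $h^{(d)}(j\xi_0\cdot x)=1$ on the support of $Pv_j$. Hence
\[
0=\int\zeta_j\cdot\d Pv_j=\int\eta\,w\cdot\d Pv_j+O(1/j)\longrightarrow\int\eta\,w\cdot\d Pv.
\]
So $w\cdot PR_tf=0$, and letting $t\searrow0$ gives $w\cdot Pf=0$. Since $f$ was arbitrary, $w$ is orthogonal to the ranges of all $P_\alpha$. This contradicts $w\neq0$.
\end{proof}

\begin{thm}[Classification]\label{thm:class}
Let $n,m,\ell\geq1$, let $\Omega\subset\R^n$ be open and non-empty, and let $\psi\not\equiv0$ be a semi-norm. The functional $J(u)=\int_\Omega\psi(D^\ell u)$ on $L^2(\Omega,\R^m)$, defined by \eqref{eq:local}, is spectral if and only if $\ell=1$ and
\begin{equation}\label{eq:HR}
\psi(Du)=\sum_{i=1}^k|\div(M_iu)|,\qquad M_iM_j^T+M_jM_i^T=0\quad(i\neq j),
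\end{equation}
for some non-zero matrices $M_1,\dots,M_k\in\R^{n\times m}$. In this case $k\leq m$.
\end{thm}

\begin{proof}
The relations in \eqref{eq:HR} say that $M_i^T\xi\perp M_j^T\xi$ for all $\xi\in\R^n$ and $i\neq j$. For generic $\xi$ these vectors are non-zero, so $k\leq m$.

\emph{Sufficiency.} Let $K_i$ be the set belonging to $\int_\Omega|\div(M_iu)|$, and let $\H_i$ be the closure of $M_i^T\nabla C_c^\infty(\Omega)$. By Plancherel's theorem, the spaces $\H_i\supset K_i$ are mutually orthogonal. Hence $K=K_1+\dots+K_k$ and $R_t=I-\sum_i\Pi_{tK_i}$. Thus $R_t$ acts on $\H_i$ as the resolvent of the $i$-th functional, and as the identity on the common orthogonal complement. By Example~\ref{ex:div} and Theorem~\ref{thm:semigroup}, it is a semigroup, and $J$ is spectral.

\emph{Necessity, step 1: passage to the whole space.} We may assume that $0\in\Omega$. Extend functions by zero, and write $K_\Omega$ for the set $K$ of \eqref{eq:local}. For $\lambda>0$, the set $K_{\lambda\Omega}$ is a multiple of an isometric image of $K_\Omega$, so it is spectral. It is contained in $K_{\R^n}$, and it contains any given $P^*z$ with $z\in C_c^\infty(\R^n,B)$ once $\lambda$ is large. By Lemma~\ref{lem:mosco}, $K_{\R^n}$ is spectral. From now on $\Omega=\R^n$.

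\emph{Step 2: passage to one direction.} Fix a unit vector $\xi$. After a rotation we may assume $\xi=e_1$, and we write $x=(x_1,x')$. For $\delta\geq0$ let $J_\delta$ and $K_\delta$ belong to the operator $P_\delta:=P(\partial_1,\delta\nabla')$. Rescaling $x'$ shows that $K_\delta$ is spectral for $\delta>0$. We check the hypotheses of Lemma~\ref{lem:mosco} as $\delta\searrow0$.

The first one holds since $P_\delta^*z\to P_0^*z$ for $z\in C_c^\infty(\R^n,B)$. For the second, let $q$ be a weak cluster point of $q_\delta\in K_\delta$. Then $\ip qu\leq\lim_\delta J_\delta(u)=J_0(u)$ for $u\in C_c^\infty$, and we must extend this to $u\in\dom J_0$. Since $P_0=P(\xi)\partial_1^\ell$, neither a cut-off in $x'$ with values in $[0,1]$ nor mollification increases $J_0$. So we may assume that $u$ has bounded support in $x'$ and all its derivatives in $L^2$. A further cut-off $\chi(x_1/\rho)$ with $0\leq\chi\leq1$ increases $J_0$ by at most $O(\rho^{-1/2})$, by the Leibniz rule and the Cauchy--Schwarz inequality. Hence $q\in K_0$, and $J_0$ is spectral.

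Now let $J^\xi(u):=\int_\R\varphi(P(\xi)u^{(\ell)})$ on $L^2(\R,\R^m)$, and let $\mathbf 1$ be the indicator function of $(0,1)^{n-1}$. If $q\in\partial J^\xi(v)$, then $q\otimes\mathbf 1\in K_0$, as product test functions show. Moreover,
\[
J_0(v\otimes\mathbf 1)\leq J^\xi(v)=\ip{q\otimes\mathbf 1}{v\otimes\mathbf 1},
\]
so $q\otimes\mathbf 1\in\partial J_0(v\otimes\mathbf 1)$. The resolvents of $J_0$ therefore act on functions $f\otimes\mathbf 1$ as those of $J^\xi$ act on $f$. By Theorem~\ref{thm:semigroup}, $J^\xi$ is spectral.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:onto}, $P(\xi)^T$ is injective for a dense set of unit vectors $\xi$. Fix such a $\xi$ and let $E:=\ran P(\xi)^T$. Up to the null-space $L^2(\R,E^\perp)$, the functional $J^\xi$ is of the form considered in Lemma~\ref{lem:1d}, with dual ball $P(\xi)^TB\subset E$. So $\ell=1$, and $P(\xi)^TB$ is a box in $E$.

It follows that $B=\{\sum_ic_ib_i\st|c_i|\leq1\}$ for a basis $b_1,\dots,b_k$ of $\R^k$ such that the vectors $P(\xi)^Tb_i$ are mutually orthogonal. The $2b_i$ are the edge vectors of $B$, so up to order and signs they do not depend on $\xi$. By continuity, the orthogonality holds for all $\xi$. Define $M_i$ by $M_i^T\xi:=P(\xi)^Tb_i$. Then $\varphi(Pu)=\sum_i|b_i\cdot Pu|=\sum_i|\div(M_iu)|$, which is \eqref{eq:HR}.
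\end{proof}

\begin{cor}
On every non-empty open set, each of the following functionals violates all eight statements of Theorem~\ref{thm:main} (after factoring out its null-space):
\begin{enumerate}
\item the total variation $\int\varphi(Du)$ for any norm $\varphi$, if $n\geq2$;
\item the one-dimensional vectorial total variation $\int\varphi(u')$, unless $\varphi(w)=\sum_i|b_i\cdot w|$ for an orthogonal basis $(b_i)$;
\item the total deformation for $n\geq2$, and $\int|\mathrm{curl}\,u|$ for $n=3$;
\item every functional \eqref{eq:local} of order $\ell\geq2$.
\end{enumerate}
\end{cor}

\begin{proof}
In cases 1 and 3 the symbol $P(\xi)$ is never surjective, whereas \eqref{eq:HR} has a generically surjective symbol. Cases 2 and 4 are immediate from Theorem~\ref{thm:class}.
\end{proof}

\begin{example}
For scalar functions, the only spectral functionals in this class are $\int|a\cdot\nabla u|$ with $a\in\R^n$. For $n=m=2$, the identity and the rotation by $\pi/2$ give the divergence-rotation flow of \cite{BBCN}. For $n=m=4$, the matrices of multiplication by the quaternions $1,\mathrm i,\mathrm j,\mathrm k$ satisfy \eqref{eq:HR}. Hence the $\ell^1$-norm of the four components of the Cauchy--Fueter operator is spectral.
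\end{example}

\begin{rem}
Theorem~\ref{thm:class} does not cover variable coefficients or lower-order terms. Such functionals fall under Theorem~\ref{thm:main}, and those of the form \eqref{eq:L1} under Theorem~\ref{thm:L1}, but we do not have an explicit list of the spectral ones.
\end{rem}

\section{Incompleteness of eigenvectors}\label{sec:span}

If $J$ is not spectral, one may still hope to expand every datum in eigenvectors by some other method. Whether the eigenvectors always generate the ambient space is left open in \cite[Section~3]{BBCN}. The answer is negative already in $\R^3$. The proof uses Kuiper's observation \cite{Kui} that the critical set of a smooth function on projective space can be realized by the double normals of a symmetric convex body.

\begin{prop}
For every $n\geq3$ there is a norm on $\R^n$, smooth away from the origin, all of whose eigenvectors lie in one two-dimensional subspace.
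\end{prop}

\begin{proof}
The function $[u]\mapsto\sum_{i=1}^niu_i^2/|u|^2$ on $\R\mathbb P^{n-1}$ has exactly $n$ critical points. On a connected manifold of dimension at least two, any $n$ distinct points can be moved to any other $n$ distinct points by a diffeomorphism. Composing with such a map, we obtain a smooth function $\gamma$ on $\R\mathbb P^{n-1}$ whose critical points all lie on one projective line.

Put $J(u):=|u|(1+\eps\gamma([u]))$. The function $\frac12J^2$ is $C^1$, and its Hessian is $I+O(\eps)$ uniformly on $\R^n\setminus\{0\}$. So $J$ is a norm for small $\eps>0$. The gradient $\nabla J(u)$ is parallel to $u\neq0$ if and only if $[u]$ is a critical point of $\gamma$.
\end{proof}

The dimension two is optimal for smooth norms, because a maximizer and a minimizer of $J$ on the unit sphere provide two independent eigendirections.

\end{document}
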